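\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[D-Concave Tipping by Cross-Ratios]{Tracking and Tipping in D-Concave Nonautonomous Scalar Ordinary Differential Equations:\\ A Proof by Cross-Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coercive scalar equation which joins two nonautonomous limit equations, each with strictly concave derivative and three hyperbolic solutions, has one of three types of global dynamics. This classification is due to Due\~nas, N\'u\~nez and Obaya. We give a short proof which starts from the basic theory of ordinary differential equations. The cross-ratio formed by an approximate solution and three separated solutions satisfies a stable linear equation with a small forcing term, and variation of constants then describes both the past and the future of the transition. No hull, ergodic measure, Lyapunov exponent or persistence theorem is needed. The equivalence between uniform separation and hyperbolicity of three solutions is proved by the same method.
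\end{abstract}
\maketitle

\section{Introduction}
A system whose external conditions drift from one regime to another may follow its stable states, or it may lose one of them on the way. These outcomes are known as tracking and tipping. They are commonly studied through a transition equation $x'=f(t,x,\Gamma(t))$, where $\Gamma$ has limits $\gamma_\pm$ at $\pm\infty$. Autonomous limit equations are treated in \cite{apw}, and nonautonomous quadratic ones in \cite{lnor}.

Bistable models, such as populations with Allee effect, lead to d-concave equations, for which $f_x$ is concave in $x$. Due\~nas, N\'u\~nez and Obaya \cite{dno} proved that, if both limit equations have three hyperbolic solutions, then the transition equation is in one of three cases, called A (tracking), B and C (tipping). Their classification consists of Theorems 3.7, 3.9 and 3.10 and Corollary 3.11 of \cite{dno}. It rests on their Theorem 3.3, which describes the equations with three uniformly separated solutions. The purpose of this paper is to prove all five statements in a simpler way. The parametric problems and applications of \cite{dno} are not revisited.

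The original proof builds a skewproduct flow on the hull of the equation and locates the ergodic measures of the hull. It then applies a theorem of \cite{dnobif} on compact invariant sets, and transfers the conclusions to the transition equation through truncations of $\Gamma$ and the persistence of hyperbolic solutions. The later paper \cite{dnoasym} shows that d-concavity is needed only for the limit equations. It also works with hulls, ergodic measures and Lyapunov exponents. We know of no previous proof which avoids these tools.

Here everything comes from one inequality for the difference quotients of the right-hand side, used twice. Evaluated on three separated solutions and integrated, it gives their hyperbolicity. Evaluated on those solutions and on an approximate one, it gives an estimate which is valid on any time interval far from the origin. Sending one or the other endpoint of the interval to infinity gives the behavior of the transition equation in the future or in the past.

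Several ingredients have a history. The monotonicity of the cross-ratio of four solutions is an old idea (see \cite{blms}), and J\"ager \cite{jager} used cross-ratios to count the invariant graphs of forced maps with negative Schwarzian derivative. The study of d-concave equations by divided differences, and the bound on their number of separated solutions, go back to Tineo \cite{tineo1,tineo2}. Our identities \eqref{eq:three} involve, up to positive factors, the divided differences of \cite[Section 2.1]{dnoasym}. That an attractive hyperbolic solution stays away from all the others in the past is used in \cite{dno,dnoasym}. The form of Proposition \ref{prop:estimate} is that of input-to-state stability \cite{sontag}. What this paper adds is the use of the forced cross-ratio equation on half-lines in place of the skewproduct and perturbation theories. None of the cited results is used in the proofs.

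The paper is organized as follows. Section \ref{sec:prelim} collects standard facts on hyperbolic and bounded solutions. Section \ref{sec:tipping} states the hypotheses and the two consequences of d-concavity. The classification is deduced from them in Subsection \ref{subsec:cases}, and they are proved in Subsection \ref{subsec:cross}.

\section{Preliminaries}\label{sec:prelim}
We call $h\colon\R\times\R\to\R$ \emph{regular} if $h$ and $h_x$ are continuous and the maps $h_x(t,\cdot)$, $t\in\R$, are uniformly equicontinuous on each compact interval. Solutions of
\begin{equation}\label{eq:h}
x'=h(t,x)
\end{equation}
are maximal, and $x_h(t,s,x_0)$ is the one with value $x_0$ at time $s$. Omitting $t$ from the notation, we write
\[
h[x,y]=\int_0^1h_x\big(t,(1-\theta)x+\theta y\big)\,d\theta\,.
\]
Thus $h[x,y]=h[y,x]$ and $h[x,x]=h_x(t,x)$, and any two solutions satisfy
\begin{equation}\label{eq:diff}
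(x-y)'=h[x,y]\,(x-y)\,.
\end{equation}
Two functions are \emph{separated on} an interval if their distance has a positive lower bound there. Bounded solutions which are pairwise separated on $\R$ are \emph{uniformly separated}. A function $y$ \emph{approaches $b$ in the future} (resp.\ \emph{in the past}) if $y(t)-b(t)\to0$ as $t\to\infty$ (resp.\ $t\to-\infty$). All half-lines are closed.

\subsection{Hyperbolic solutions on half-lines}
A solution $b$ of \eqref{eq:h}, bounded on an interval $J$, is \emph{attractive on $J$} if there are $K\ge0$ and $\beta>0$ with
\begin{equation}\label{eq:attr}
\int_s^th_x(r,b(r))\,dr\le K-\beta\,(t-s)\qquad\text{for all $s\le t$ in $J$}\,.
\end{equation}
It is \emph{repulsive on $J$} if this holds with $-h_x$ in place of $h_x$. For $J=\R$ these are the usual attractive and repulsive \emph{hyperbolic} solutions.

On a half-line the two properties exclude each other, and moving the finite endpoint within the domain of $b$ only changes $K$. So we may speak of the \emph{type} of $b$, attractive or repulsive, in the past or in the future. A bounded solution is hyperbolic exactly when it has the same type in the past and in the future.

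\begin{remark}\label{rm:type}
Types are inherited. Let $g$ and $h$ be regular, with $g_x-h_x\to0$ as $t\to\infty$ uniformly for $x$ in compact sets. Suppose that a solution $y$ of $x'=g(t,x)$ approaches in the future a hyperbolic solution $b$ of \eqref{eq:h}. Then $g_x(t,y(t))-h_x(t,b(t))\to0$, so $y$ has in the future the type of $b$, with $\beta/2$ in place of $\beta$. The same holds in the past.
\end{remark}

\subsection{Pullback behavior and bounded solutions}
A solution $b$ of \eqref{eq:h} defined on a half-line $(-\infty,s_0]$ is \emph{locally pullback attractive} if, for some such $s_0$ and some $\delta>0$, the values $x_h(t,s,b(s)\pm\delta)$ exist for $s\le t\le s_0$ and tend to $b(t)$ as $s\to-\infty$. Reversing time defines \emph{locally pullback repulsive} solutions. The next lemma is the scalar case of stability by first approximation.

\begin{lemma}\label{lem:local}
Let $h$ be regular, and let $b$ be a solution of \eqref{eq:h} which is bounded on a half-line $J$.
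\begin{itemize}
\item[\rm(i)] If $b$ is attractive on $J$, there is $\delta>0$ such that any solution $y$ with $|y(s)-b(s)|\le\delta$ at some $s\in J$ exists and satisfies
\[
|y(t)-b(t)|\le e^{K-\beta(t-s)/2}\,|y(s)-b(s)|\qquad\text{for $t\in J$, $t\ge s$}\,.
\]
\item[\rm(ii)] If $J$ is a left half-line and $b$ is attractive on $J$, then $b$ is locally pullback attractive, and it is separated on $J$ from any other solution defined on $J$.
\item[\rm(iii)] If $J$ is a right half-line and $b$ is repulsive on $J$, then $b$ is locally pullback repulsive, and it is separated on $J$ from any other solution defined on $J$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $\epsilon>0$ such that $|h_x(t,x)-h_x(t,b(t))|\le\beta/2$ if $t\in J$ and $|x-b(t)|\le\epsilon$. By \eqref{eq:diff} and \eqref{eq:attr}, the bound in (i) holds as long as $|y-b|\le\epsilon$. If $\delta<e^{-K}\epsilon$, it prevents $|y-b|$ from reaching $\epsilon$. This proves (i).

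Letting $s\to-\infty$ in (i) gives pullback attraction. It also shows that $\liminf_{s\to-\infty}|y(s)-b(s)|=0$ forces $y=b$, and (ii) follows. Finally, (iii) is (ii) for the equation $x'=-h(-t,x)$.
\end{proof}

We call a regular map $g$ \emph{coercive} if there are $\rho,c>0$ such that $g(t,x)\le-c$ for $x\ge\rho$ and $g(t,x)\ge c$ for $x\le-\rho$. Then every solution of $x'=g(t,x)$ exists and is bounded as time increases, and $[-\rho,\rho]$ is positively invariant. A solution which takes a value outside $[-\rho,\rho]$ is unbounded as time decreases. Positive invariance makes $x_g(t,s,\pm\rho)$ monotone in $s\le t$, so the limits
\begin{equation}\label{eq:lu}
l_g(t)=\lim_{s\to-\infty}x_g(t,s,-\rho)\,,\qquad u_g(t)=\lim_{s\to-\infty}x_g(t,s,\rho)
\end{equation}
exist. They are solutions, by continuous dependence on initial data. Since solutions do not cross, the bounded solutions are exactly those with $l_g\le y\le u_g$. The intervals $[l_g(t),u_g(t)]$ are the sections of the pullback attractor.

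\section{Tipping in asymptotically d-concave equations}\label{sec:tipping}
We study the transition equation
\begin{equation}\label{eq:g}
x'=g(t,x)
\end{equation}
together with its past and future equations $x'=g_-(t,x)$ and $x'=g_+(t,x)$. In \cite{dno},
\begin{equation}\label{eq:fG}
g(t,x)=f(t,x,\Gamma(t))\qquad\text{and}\qquad g_\pm(t,x)=f(t,x,\gamma_\pm)\,,
\end{equation}
and the hypotheses are the following.
\begin{itemize}
\item[\bf h1] $\Gamma$ is continuous and tends to $\gamma_\pm\in\R$ as $t\to\pm\infty$.
\item[\bf h2] $f$, $f_x$ and $f_{xx}$ are bounded and uniformly continuous on $\R\times\mathcal K$ for every compact $\mathcal K\subset\R^2$.
\item[\bf h3] $f(t,x,\gamma)/x\to-\infty$ as $|x|\to\infty$, uniformly for $t\in\R$ and bounded $\gamma$.
\item[\bf h4] $f_x$ is concave in $x$.
\item[\bf h5] $\inf_{t\in\R}\big(f_{xx}(t,x_1,\gamma_\pm)-f_{xx}(t,x_2,\gamma_\pm)\big)>0$ if $x_1<x_2$.
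\item[\bf h6] Each equation $x'=f(t,x,\gamma_\pm)$ has three hyperbolic solutions.
\end{itemize}

We will use d-concavity only through the sign of the mixed difference
\[
\Delta_h(x,y;a,b)=h[x,a]-h[x,b]-h[y,a]+h[y,b]\,.
\]
A regular map $h$ has \emph{property} (D) if for all $R,\delta>0$ there are $T,\kappa>0$ such that
\begin{equation}\tag{D}
\Delta_h(x,y;a,b)\le-\kappa\qquad\text{if }\ |t|\ge T,\quad x-y\ge\delta,\quad a-b\ge\delta
\end{equation}
and $x,y,a,b\in[-R,R]$. Our working hypotheses are:
\begin{itemize}
\item[\bf g1] $g$ is regular and coercive.
\item[\bf g2] $g_\pm$ have property (D), and $g-g_\pm$ and $(g-g_\pm)_x$ tend to $0$ as $t\to\pm\infty$, uniformly for $x$ in compact sets.
\item[\bf g3] Each equation $x'=g_\pm(t,x)$ has three hyperbolic solutions $l_\pm<m_\pm<u_\pm$.
\end{itemize}

The next three results are proved in Subsection \ref{subsec:cross}, which does not use Subsection \ref{subsec:cases}. The first one shows that \textbf{h1}--\textbf{h6} imply \textbf{g1}--\textbf{g3}.

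\begin{lemma}\label{lem:D}
{\rm(i)} Let $h$ be regular, with $h_{xx}$ continuous and $\inf_{t\in\R}(h_{xx}(t,x_1)-h_{xx}(t,x_2))>0$ for $x_1<x_2$. Then $h$ has property {\rm(D)}.

{\rm(ii)} Under {\rm\textbf{h1}--\textbf{h3}} and {\rm\textbf{h5}}, the maps \eqref{eq:fG} satisfy {\rm\textbf{g1}} and {\rm\textbf{g2}}, and $g$ has property {\rm(D)}.
\end{lemma}

\begin{theorem}\label{th:three}
Let $h$ have property {\rm(D)}. Three bounded solutions $l<m<u$ of \eqref{eq:h} are uniformly separated if and only if they are all hyperbolic. In that case $l$ and $u$ are attractive and $m$ is repulsive.
\end{theorem}

\begin{proposition}\label{prop:estimate}
Let $h$ have property {\rm(D)}, let $l<m<u$ be uniformly separated solutions of \eqref{eq:h} with values in $[-R,R]$, and let $\delta>0$. There are $T,\eta_0,C,\kappa>0$ with the following property. If $[s,t]$ does not meet $(-T,T)$, and a $C^1$ map $y\colon[s,t]\to[-R,R]$ satisfies $|y'-h(\cdot,y)|\le\eta\le\eta_0$, then
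\begin{align*}
y(s)\ge m(s)+\delta\quad&\Longrightarrow\quad|y(t)-u(t)|\le C\big(e^{-\kappa(t-s)}+\eta\big)\,,\\
y(s)\le m(s)-\delta\quad&\Longrightarrow\quad|y(t)-l(t)|\le C\big(e^{-\kappa(t-s)}+\eta\big)\,.
\end{align*}
\end{proposition}

\subsection{The dynamical cases: tracking or tipping}\label{subsec:cases}
We first determine the limiting behavior of the solutions, which is Theorem 3.7 of \cite{dno}. Any two solutions of \eqref{eq:g} are defined on a common right half-line, and inequalities between them refer to their common domain.

\begin{theorem}\label{th:limits}
Assume {\rm\textbf{g1}--\textbf{g3}}. The following statements hold for \eqref{eq:g}.
\begin{itemize}
\item[\rm(i)] In the past, $l_g$ is the only solution which approaches $l_-$, and $u_g$ is the only one which approaches $u_-$. A solution $y$ approaches $m_-$ if and only if $l_g<y<u_g$.
\item[\rm(ii)] In the future, exactly one solution $m_g$ approaches $m_+$. The solutions above $m_g$ approach $u_+$, and those below it approach $l_+$.
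\item[\rm(iii)] $l_g$ and $u_g$ are locally pullback attractive, and $m_g$ is locally pullback repulsive.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{th:three}, $l_\pm$ and $u_\pm$ are attractive, $m_\pm$ are repulsive, and the gaps $m_\pm-l_\pm$ and $u_\pm-m_\pm$ have a lower bound $d>0$. Enlarge the coercivity constant $\rho$ so that these six solutions take values in $[-\rho,\rho]$. Given $R\ge\rho$, put
\[
\eta_+(s)=\sup_{r\ge s,\,|x|\le R}|(g-g_+)(r,x)|\,,\qquad
\eta_-(t)=\sup_{r\le t,\,|x|\le R}|(g-g_-)(r,x)|\,.
\]
These tend to $0$ as $s\to\infty$ and $t\to-\infty$. Given also $\delta>0$, Proposition \ref{prop:estimate} for $h=g_\pm$ provides $T,C,\kappa$ such that every solution $y$ of \eqref{eq:g} with $|y|\le R$ on $[s,t]$ satisfies
\begin{align}
|y(t)-u_+(t)|&\le C\big(e^{-\kappa(t-s)}+\eta_+(s)\big)&&\text{if $s\ge T$, \ $y(s)\ge m_+(s)+\delta$}\,,\label{eq:fut}\\
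|y(t)-u_-(t)|&\le C\big(e^{-\kappa(t-s)}+\eta_-(t)\big)&&\text{if $t\le-T$, \ $y(s)\ge m_-(s)+\delta$}\,.\label{eq:past}
\end{align}
The same bounds hold for $|y-l_\pm|$ if $y(s)\le m_\pm(s)-\delta$.

\emph{Step 1: every solution approaches $l_+$, $m_+$ or $u_+$ in the future, and every bounded solution approaches $l_-$, $m_-$ or $u_-$ in the past.}
Take $R\ge\rho$ bounding $|y|$ on a right half-line, and suppose that $y$ does not approach $m_+$. Then there are $\delta>0$ and $s_n\to\infty$ with, say, $y(s_n)\ge m_+(s_n)+\delta$. By \eqref{eq:fut},
\[
\limsup_{t\to\infty}|y(t)-u_+(t)|\le C\eta_+(s_n)\longrightarrow0\,.
\]
Similarly, if $y$ is bounded and $y(s_n)\ge m_-(s_n)+\delta$ with $s_n\to-\infty$, letting $n\to\infty$ in \eqref{eq:past} gives $|y(t)-u_-(t)|\le C\eta_-(t)$ for $t\le-T$. Deviations below $m_\pm$ lead to $l_\pm$ in the same way.

From now on, $R=\rho$ and $\delta=d$.

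\emph{Step 2: the past.}
Apply \eqref{eq:past} to $y=x_g(\cdot,s,\rho)$ and let $s\to-\infty$. By \eqref{eq:lu}, $|u_g(t)-u_-(t)|\le C\eta_-(t)$ for $t\le-T$, so $u_g$ approaches $u_-$. Likewise $l_g$ approaches $l_-$. By Remark \ref{rm:type}, both are attractive in the past. By Lemma \ref{lem:local}(ii), they are locally pullback attractive, and no other solution approaches $u_-$ or $l_-$. Step 1 then shows that the solutions strictly between them approach $m_-$. Conversely, a solution which approaches $m_-$ is bounded and differs from $l_g$ and $u_g$.

\emph{Step 3: the future.}
Fix $s\ge T$ with $C\eta_+(s)<d$. Let $U$ and $L$ be the sets of those $x_0\in\R$ for which $x_g(\cdot,s,x_0)$ approaches $u_+$ and $l_+$, respectively. By \eqref{eq:fut} and Step 1, $\rho\in U$, and likewise $-\rho\in L$. The two sets are disjoint, and they are open by Remark \ref{rm:type} and Lemma \ref{lem:local}(i). As $\R$ is connected, some point belongs to neither. The solution $m_g$ which starts there approaches $m_+$ by Step 1, and so it is repulsive in the future. By Lemma \ref{lem:local}(iii), it is locally pullback repulsive, and it is separated on a right half-line from any other solution $y$. Thus $y>m_g$ implies $\liminf_{t\to\infty}(y-m_+)>0$, and $y$ approaches $u_+$ by Step 1. In the same way, $y$ approaches $l_+$ if $y<m_g$.
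\end{proof}

\begin{definition}[{\cite[Definition 3.6]{dno}}]\label{def:cases}
Equation \eqref{eq:g} is in
\begin{itemize}
\item[-] \textsc{Case A} if it has three hyperbolic solutions, and they form its only uniformly separated triple;
\item[-] \textsc{Case B} if it has no uniformly separated triple and a single hyperbolic solution, which is attractive and is uniformly separated from a solution that is both locally pullback attractive and locally pullback repulsive;
\item[-] \textsc{Case C} if it has no uniformly separated pair and precisely two hyperbolic solutions, both attractive.
\end{itemize}
\end{definition}

The case is decided by the position of $m_g$, which can be read at any single time in its domain. The next result contains Theorems 3.9 and 3.10 and Corollary 3.11 of \cite{dno}.

\begin{theorem}\label{th:cases}
Assume {\rm\textbf{g1}--\textbf{g3}}; in particular, it suffices to assume {\rm\textbf{h1}--\textbf{h6}}. Then \eqref{eq:g} is described by exactly one row of the following table, whose third and fourth columns refer to the future.
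\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\text{\rm Case}&\text{\rm position of }m_g&l_g\text{ \rm approaches}&u_g\text{ \rm approaches}&\text{\rm hyperbolic solutions}\\\hline
\mathrm{C1}&m_g<l_g&u_+&u_+&l_g,\ u_g\\
\mathrm{B1}&m_g=l_g&m_+&u_+&u_g\\
\mathrm{A}&l_g<m_g<u_g&l_+&u_+&l_g,\ m_g,\ u_g\\
\mathrm{B2}&m_g=u_g&l_+&m_+&l_g\\
\mathrm{C2}&m_g>u_g&l_+&l_+&l_g,\ u_g
\end{array}
\]
The equation is in \textsc{Case A}, \textsc{B} or \textsc{C} according to the letter of its row. In row {\rm A}, $m_g$ is bounded and repulsive, and it approaches $m_-$ in the past. All the other listed hyperbolic solutions are attractive. In rows {\rm C1} and {\rm C2}, all the bounded solutions approach $u_+$ and $l_+$, respectively.
\end{theorem}
\begin{proof}
Theorem \ref{th:limits}(i) gives $l_g<u_g$, so the five positions are exhaustive and mutually exclusive. All the assertions on limits are contained in Theorem \ref{th:limits}.

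By Remark \ref{rm:type}, a bounded solution is attractive in the past if it is $l_g$ or $u_g$, and repulsive in the past otherwise. It is repulsive in the future if it is $m_g$, and attractive in the future otherwise. It is hyperbolic when the two types agree. This gives the last column and the stated types.

Two bounded solutions are uniformly separated exactly when they approach different members of $\{l_-,m_-,u_-\}$ and different members of $\{l_+,m_+,u_+\}$. So, in a uniformly separated triple, the past forces the outer solutions to be $l_g$ and $u_g$, and the future forces the middle one to be $m_g$. Such a triple exists in row A and in no other. In rows B1 and B2, $l_g$ and $u_g$ are uniformly separated. One of them is the hyperbolic solution, and the other is $m_g$, which has both pullback properties by Theorem \ref{th:limits}(iii). In rows C1 and C2, all the bounded solutions approach the same one in the future, so no pair is uniformly separated.
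\end{proof}

\begin{remark}
In \cite{dno}, \textsc{Case B} is said to have exactly two uniformly separated solutions. As in Definition \ref{def:cases}, this has to be read as the largest size of a uniformly separated family. The pair itself is not unique: in row B1, $l_g$ is uniformly separated from every solution $y$ with $l_g<y\le u_g$.
\end{remark}

The global dynamics of an equation with three separated solutions, which is Theorem 3.3 of \cite{dno}, is now a special case. By Lemma \ref{lem:D}, the next corollary applies to the transition equation and to both limit equations under \textbf{h1}--\textbf{h5}.

\begin{corollary}\label{cor:three}
Let $g$ be coercive and have property {\rm(D)}. For \eqref{eq:g}, it is equivalent to have three uniformly separated solutions, to have three hyperbolic solutions, and to have three uniformly separated hyperbolic solutions.

If $l<m<u$ is such a triple, then it is the only one, and so there are never four uniformly separated solutions. Moreover, $l=l_g$ and $u=u_g$ are attractive, and $m$ is repulsive. The solutions above (resp.\ below) $m$ approach $u$ (resp.\ $l$) in the future, and those strictly between $l$ and $u$ approach $m$ in the past.
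\end{corollary}
\begin{proof}
The equivalence and the types are given by Theorem \ref{th:three}. If a triple exists, then \textbf{g1}--\textbf{g3} hold with $g_\pm=g$ and $(l_\pm,m_\pm,u_\pm)=(l,m,u)$. Each of these solutions approaches itself, so Theorem \ref{th:limits} gives $(l,m,u)=(l_g,m_g,u_g)$ and the stated limits. We are in row A of Theorem \ref{th:cases}, which gives uniqueness.
\end{proof}

\subsection{Cross-ratio formulation of d-concavity}\label{subsec:cross}
It remains to prove the three results stated before Subsection \ref{subsec:cases}. The meaning of (D) is that, by \eqref{eq:diff}, $\Delta_h(x,y;a,b)$ is the logarithmic derivative of the cross-ratio $(x-a)(y-b)/((x-b)(y-a))$ of four distinct solutions.

\begin{proof}[Proof of Lemma {\rm\ref{lem:D}}]
(i) Fix $R$ and $\delta$. Each $h_{xx}(t,\cdot)$ is decreasing, and a closed subinterval of $[-R,R]$ of length at least $\delta/2$ contains two consecutive points of the finite grid $(\delta/4)\mathbb Z\cap[-R,R]$. Hence there is $\mu>0$ such that $h_{xx}(t,x_1)-h_{xx}(t,x_2)\ge\mu$ for all $t$, whenever $x_1,x_2\in[-R,R]$ and $x_2-x_1\ge\delta/2$. Differentiating $h[x,z]-h[y,z]$ with respect to $z$ gives
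\[
\Delta_h(x,y;a,b)=\int_b^a\!\!\int_0^1\theta\,\Big(h_{xx}\big(t,(1-\theta)x+\theta z\big)-h_{xx}\big(t,(1-\theta)y+\theta z\big)\Big)\,d\theta\,dz\,.
\]
If $x-y\ge\delta$, the difference in the integrand is nonpositive, and it is at most $-\mu$ for $\theta\le1/2$. If also $a-b\ge\delta$, we get $\Delta_h\le-\delta\mu/8$.

(ii) Regularity and the limits in \textbf{g2} follow from \textbf{h1} and \textbf{h2}, and coercivity from \textbf{h3}. By \textbf{h5} and (i), $g_\pm$ have property (D). So does $g$, because on $[-R,R]^4$ we have $|\Delta_g-\Delta_{g_\pm}|\le4\sup_{|x|\le R}|(g-g_\pm)_x(t,x)|$, which tends to $0$ as $t\to\pm\infty$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:three}}]
We claim that, \emph{if $l<m<u$ are pairwise separated on a half-line $J$, then $l$ and $u$ are attractive on $J$ and $m$ is repulsive on $J$.} The functions
\[
p=\log(m-l)\,,\qquad q=\log(u-m)\,,\qquad w=\log(u-l)
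\]
are bounded on $J$, and $p'=h[l,m]$, $q'=h[m,u]$ and $w'=h[l,u]$ by \eqref{eq:diff}. Therefore
\begin{equation}\label{eq:three}
\begin{aligned}
h_x(t,u)+(p-q-w)'&=\Delta_h(u,l;u,m)\,,\\
-h_x(t,m)+(p+q-w)'&=\Delta_h(m,l;u,m)\,,\\
h_x(t,l)+(q-p-w)'&=\Delta_h(m,l;u,l)\,.
\end{aligned}
\end{equation}
By (D), the right-hand sides are at most some $-\kappa<0$ on a smaller half-line. Integration proves the claim.

If the three solutions are uniformly separated, the claim on $(-\infty,0]$ and on $[0,\infty)$ shows that they are hyperbolic, with the stated types.

Conversely, suppose that they are hyperbolic. If $m$ were attractive, Lemma \ref{lem:local}(ii) would separate it from $l$ and $u$ on $(-\infty,0]$, and the claim would make it repulsive there. Hence $m$ is repulsive, and Lemma \ref{lem:local}(iii) separates it from $l$ and $u$ on $[0,\infty)$. By the claim, $l$ and $u$ are attractive in the future. Being hyperbolic, they are also attractive in the past, and Lemma \ref{lem:local}(ii) separates them from $m$ on $(-\infty,0]$.
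\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:estimate}}]
The map $-h(t,-x)$ also has property (D), so the change $x\mapsto-x$ reduces the second implication to the first one. Let $d>0$ be a lower bound for $m-l$ and $u-m$, and let $T$ and $\kappa$ be given by (D) for $R$ and $d$. Write $\xi=y'-h(\cdot,y)$. As long as $y>m$, consider the cross-ratio
\[
W=PQ\,,\qquad P=\frac{y-u}{y-m}\,,\qquad Q=\frac{m-l}{u-l}\in\Big[\frac d{2R},1\Big]\,.
\]
We have $(y-u)'=h[y,u](y-u)+\xi$ and $(y-m)'=h[y,m](y-m)+\xi$, while $Q'=(h[l,m]-h[l,u])\,Q$. Since $1-P=(u-m)/(y-m)$, it follows that
\begin{equation}\label{eq:W}
W'=\Delta_h(y,l;u,m)\,W+\frac{Q\,(1-P)^2}{u-m}\,\xi\,.
\end{equation}
The coefficient of $W$ is at most $-\kappa$, because $y-l\ge d$ and $u-m\ge d$.

Put $M=2R/\delta$, $N=1+4RM/d$ and $\eta_0=d\kappa M/(2N^2)$. The assumption $y(s)\ge m(s)+\delta$ gives $|W(s)|\le M$. As long as $y>m$ and $|W|\le2M$, we have $0<1-P\le N$. Hence $y-m\ge d/N$, and the last term of \eqref{eq:W} is at most $N^2\eta/d$ in absolute value. By variation of constants,
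\begin{equation}\label{eq:Wbound}
|W(r)|\le Me^{-\kappa(r-s)}+\frac{N^2}{d\kappa}\,\eta\le\frac{3M}2\,.
\end{equation}
So neither $y=m$ nor $|W|=2M$ is ever reached, and \eqref{eq:Wbound} holds for all $r\in[s,t]$. The proof is completed by observing that $|y-u|=(y-m)\,|W|/Q\le(4R^2/d)\,|W|$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{apw} P.~Ashwin, C.~Perryman, S.~Wieczorek, \emph{Parameter shifts for nonautonomous systems in low dimension: bifurcation- and rate-induced tipping}, Nonlinearity \textbf{30} (2017), 2185--2210.

\bibitem{dnobif} J.~Due\~nas, C.~N\'u\~nez, R.~Obaya, \emph{Bifurcation theory of attractors and minimal sets in d-concave nonautonomous scalar ordinary differential equations}, J. Differential Equations \textbf{361} (2023), 138--182.

\bibitem{dno} J.~Due\~nas, C.~N\'u\~nez, R.~Obaya, \emph{Critical transitions in d-concave nonautonomous scalar ordinary differential equations appearing in population dynamics}, SIAM J. Appl. Dyn. Syst. \textbf{22} (2023). Statement numbers refer to the preprint arXiv:2212.11621.

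\bibitem{dnoasym} J.~Due\~nas, C.~N\'u\~nez, R.~Obaya, \emph{Critical transitions for asymptotically concave or d-concave nonautonomous differential equations with applications in ecology}, arXiv:2311.17566 (2023).

\bibitem{jager} T.\,H.~J\"ager, \emph{Quasiperiodically forced interval maps with negative Schwarzian derivative}, Nonlinearity \textbf{16} (2003), 1239--1255.

\bibitem{lnor} I.\,P.~Longo, C.~N\'u\~nez, R.~Obaya, M.~Rasmussen, \emph{Rate-induced tipping and saddle-node bifurcation for quadratic differential equations with nonautonomous asymptotic dynamics}, SIAM J. Appl. Dyn. Syst. \textbf{20} (2021), 500--540.

\bibitem{blms} \emph{On the cross ratio of solutions of a first-order scalar differential equation}, Bull. London Math. Soc. \textbf{26} (1994), no.~3, 295--296.

\bibitem{sontag} E.\,D.~Sontag, \emph{Smooth stabilization implies coprime factorization}, IEEE Trans. Automat. Control \textbf{34} (1989), 435--443.

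\bibitem{tineo1} A.~Tineo, \emph{First-order ordinary differential equations with several bounded separate solutions}, J. Math. Anal. Appl. \textbf{225} (1998), 359--372.

\bibitem{tineo2} A.~Tineo, \emph{A result of Ambrosetti--Prodi type for first-order ODEs with cubic non-linearities. Part I}, Ann. Mat. Pura Appl. \textbf{182} (2003), 113--128.
\end{thebibliography}
\end{document}
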